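\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\providecommand{\MSC}[1]{\textbf{\textit{MSC---}} #1}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\Ao}{\mathfrak{A}_{L/K}}
\newcommand{\Jr}{\mathfrak{J}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\vt}{\widetilde{v}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A convexity proof of the freeness criterion for degree $p$ \\ extensions of $p$-adic fields with dihedral normal closure}
\author{Claude}
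\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1cm}

\begin{abstract}
Let $p$ be an odd prime and let $L/K$ be a degree $p$ extension of $p$-adic fields whose normal closure is dihedral and totally ramified. Gil-Mu\~noz determined the associated order $\Ao$ of $\OL$ in the Hopf-Galois structure of $L/K$, and decided in terms of a continued fraction when $\OL$ is free over it. We give a short proof of his theorem. The action of $\Ao$ on a suitable quotient of $\OL$ is read off from a convex lattice polygon, and freeness means that the polygon has one edge or, when the ramification jump is close to its maximum, at most two. The argument also gives the minimal number of generators of $\OL$.
\end{abstract}

\MSC{11S15, 12F10, 16T05, 11A55.}

\section{Introduction}

By a theorem of Noether, a Galois extension $L/K$ of $p$-adic fields has a normal integral basis precisely when it is tame. For wild extensions, one follows Leopoldt and asks whether $\OL$ is free over its associated order, which consists of the elements of the group algebra that map $\OL$ into itself. For cyclic extensions of degree $p$ the answer was found by F.~Bertrandias, J.-P.~Bertrandias and M.-J.~Ferton \cite{BF72,BBF72,Fer72}. Its most striking part concerns ramification jumps $t$ close to the maximum, for which freeness holds exactly when the continued fraction of $\frac{t}{p}$ has length at most $4$.

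The question still makes sense if the group algebra is replaced by a Hopf-Galois structure $H$ on $L/K$, the associated order now being
$$\Ao=\{h\in H\,|\,h\cdot\OL\subseteq\OL\}.$$
Until Section \ref{sectconseq}, $p$ is an odd prime and $L/K$ is a degree $p$ extension of $p$-adic fields whose normal closure $\Lt$ is totally ramified over $K$, with Galois group $G$ dihedral of order $2p$. There is then exactly one such $H$. Let $\sigma\in G$ have order $p$, let $z\in\Lt$ be a square root of a uniformizer $\pi_K$ of $K$, and put
$$w=z(\sigma-\sigma^{-1})\in H.$$
Let $e=v_K(p)$ and let $t\geq1$ be the ramification jump, so that $\sigma\in G_t\setminus G_{t+1}$. The number $\ell=\frac{p+t}{2}$ is an integer, and we call $a$ its remainder modulo $p$. Finally, write $\frac{\ell}{p}=[a_0;a_1,\dots,a_n]$, with $a_n\geq2$ if $n\geq1$. Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.2]{Gil22}.

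\begin{teo}[Gil-Mu\~noz]\label{main} With the above notation:
\begin{itemize}
\item[(1)] For $a=0$, the order $\Ao$ is maximal in $H$ and $\OL$ is free over it.
\item[(2)] For $a\neq0$, put $\nu_i=\lfloor\frac{a+i\ell}{p}\rfloor$ and $n_i=\min_{0\leq j\leq p-1-i}(\nu_{i+j}-\nu_j)$. The elements $\pi_K^{-n_i}w^i$, $0\leq i\leq p-1$, form an $\OK$-basis of $\Ao$.
\item[(3)] The condition $a\mid p-1$ is sufficient for $\OL$ to be $\Ao$-free. It is also necessary when $t<\frac{2pe}{p-1}-2$.
\item[(4)] When $t\geq\frac{2pe}{p-1}-2$, the module $\OL$ is $\Ao$-free exactly when $n\leq4$.
\end{itemize}
\end{teo}

The proof in \cite{Gil22} uses a different method for each statement. The first rests on Kummer theory, and the second adapts an argument of Del Corso, Ferri and Lombardo \cite[Theorem 7.2]{DFL22}. The third is deduced from the theory of scaffolds \cite{BCE18,Eld18}. The fourth, by far the longest, follows Ferton's thesis \cite{Fer72}: a $p\times p$ matrix is attached to each candidate generator, its entries are studied through inequalities between fractional parts of multiples of $\frac{a}{p}$, and its determinant is analysed modulo $\pi_K$. In \cite{Gil24} the theorem is extended to arbitrary degree $p$ extensions. The calculations there are lighter, because $w$ is replaced by a generator $\Psi$ with $\Psi^p\in K\Psi$, but (3) still depends on scaffolds and (4) on Ferton's strategy. The recent paper \cite{Gil26} on fractional ideals refers to \cite{Gil24} for the freeness of $\OL$.

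We shall obtain (3) and (4) together, by counting generators.

\begin{teo}\label{count} Assume that $a\neq0$. The minimal number of generators of $\OL$ as an $\Ao$-module is
$$1+\sum_{0<2i<n}a_{2i}\quad\hbox{if }t<\frac{2pe}{p-1}-2,\qquad\qquad 1+\sum_{2<2i<n}a_{2i}\quad\hbox{if }t\geq\frac{2pe}{p-1}-2.$$
\end{teo}

The idea is to label the elements $\pi_K^rw^j\cdot\pi_L^a$ by the points of a plane lattice, on which the operators $\pi_K^rw^i$ act by translation. Modulo the operators that increase valuations, the only points that survive are those of a convex polygon with $\lceil\frac{n}{2}\rceil$ edges. By convexity, an operator in $\Ao$ can move a surviving point to a different one only if the latter is on the last edge or, when $t$ is large, on the first. So the bound $4$ in Theorem \ref{main} accounts for two edges, with two partial quotients for each. No scaffolds, estimates of fractional parts or determinant computations are involved. Besides the description of $H$, we only use basic properties of local fields and of convergents.

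Several ingredients come from earlier work. The element $\pi_L^a$ and the numbers $\nu_i$, $n_i$ go back to \cite{BF72,Fer72}, and our proof of (2) is the one in \cite{DFL22,Gil22} in lattice notation. The polygon is Klein's classical picture of a continued fraction (see \cite{Pop07}), and the ordinates of its lattice points, other than $p$, form the set called $E$ in \cite{BBF72} and \cite[Section 7.1]{Gil22}. Proposition \ref{arith} (2) is a cheap substitute for the relation satisfied by $\Psi$. Generators were counted by means of continued fractions by de Smit and Thomas \cite{dST07} for cyclic extensions in characteristic $p$, and a count in the presence of a sufficiently precise scaffold is given in \cite{BCE18}. The first formula of Theorem \ref{count} is the counterpart of those results. What we add is the use of convexity to compute the whole action (Proposition \ref{action}), including the range of $t$ in (4), where the scaffold criterion does not apply. We have not seen the second formula in the literature.

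Section \ref{sectprelim} constructs the polygon, and Section \ref{sectdihedral} proves the two facts about $w$ that we need. Statements (1) and (2) are proved in Sections \ref{sectmax} and \ref{sectnonmax}. Theorem \ref{count} and statements (3) and (4) are proved in Section \ref{sectfree}. In Section \ref{sectconseq} we write down explicit generators and check that the proof applies to every ramified extension of degree $p$.

\section{Preliminaries: the polygon of a continued fraction}\label{sectprelim}

In this section $0<a<p$. We write $x(P)$ and $y(P)$ for the coordinates of a point $P\in\ZZ^2$, and $P\leq Q$ means that $x(P)\leq x(Q)$ and $y(P)\leq y(Q)$. Define
$$\Lambda=\{(x,y)\in\ZZ^2\,|\,x\equiv ay\ (\mathrm{mod}\ p)\},\qquad S=\{(x,y)\in\Lambda\,|\,x\geq0,\ 1\leq y\leq p\}.$$
Each integer $x\geq0$ is the abscissa of exactly one point of $S$.

We use the expansion of even length
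$$\frac{a}{p}=[0;b_1,\dots,b_{2g}],\qquad g=\Big\lceil\frac{n}{2}\Big\rceil,$$
which is obtained from $[0;a_1,\dots,a_n]$ by replacing $a_n$ with the two terms $a_n-1,1$ if $n$ is odd. Let $\frac{p_i}{q_i}$ be its convergents, and put $V_{-1}=(-p,0)$ and $V_i=(aq_i-pp_i,q_i)$ for $0\leq i\leq 2g$. Then
$$V_0=(a,1),\qquad V_i=b_iV_{i-1}+V_{i-2},\qquad V_{2g}=(0,p).$$
Since $V_{-1},V_0$ is a basis of $\Lambda$, so is every pair $V_{i-1},V_i$. The convergents lie alternately below and above $\frac{a}{p}$, so $(-1)^ix(V_i)>0$ and $y(V_i)>0$ for $0\leq i<2g$.

Starting at $V_0$, take $b_2$ steps equal to $V_1$, then $b_4$ steps equal to $V_3$, and so on, ending with $b_{2g}$ steps equal to $V_{2g-1}$. We obtain points
$$P_0=(a,1),\ P_1,\ \dots,\ P_m=(0,p),\qquad m=b_2+b_4+\dots+b_{2g},$$
on a polygonal line with $g$ edges and with vertices $V_0,V_2,\dots,V_{2g}$. Along it, abscissas strictly decrease and ordinates strictly increase. The first edge ends at $P_\alpha$ and the last edge begins at $P_\beta$, where
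\begin{equation}\label{alphabeta}
\alpha=b_2,\qquad\beta=m-b_{2g}=\sum_{0<2i<n}a_{2i}.
\end{equation}

\begin{lema}\label{polygon} The points $P_k$ have the following properties.
\begin{itemize}
\item[(1)] They are exactly the minimal elements of $S$, and each $P\in S$ satisfies $P\geq P_k$ for some $k$.
\item[(2)] If $0\leq i<s<j\leq m$, then $P_i+P_j-P_s\geq P_{i+j-s}$, with equality if and only if $P_i$ and $P_j$ lie on a common edge.
\end{itemize}
\end{lema}
\begin{proof}
(1) The $P_k$ belong to $S$ and are pairwise incomparable, so it suffices to prove the last assertion. If $x(P)\geq a$, then $P\geq P_0$. Otherwise $P$ lies in the cone spanned by $P_0$ and $P_m$, hence in the cone spanned by some pair $P_k,P_{k+1}$. This pair has the form $V_{2i}+rV_{2i+1}$, $V_{2i}+(r+1)V_{2i+1}$, so it is a basis of $\Lambda$. Thus $P$ is a non-zero combination of $P_k$ and $P_{k+1}$ with non-negative integer coefficients, and $P\geq P_k$ or $P\geq P_{k+1}$.

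(2) Call $D_k=P_k-P_{k-1}$. At an inner vertex $V_{2r}$ the step changes by $V_{2r+1}-V_{2r-1}=b_{2r+1}V_{2r}$, which has positive coordinates. Hence $D_1\leq\dots\leq D_m$, and two steps are equal if and only if they belong to the same edge. Therefore
$$(P_j-P_s)-(P_{i+j-s}-P_i)=\sum_{k=i+1}^{i+j-s}(D_{k+s-i}-D_k)\geq0,$$
and by monotonicity all the summands vanish if and only if $D_{i+1}=\dots=D_j$.
\end{proof}

\begin{example} For $\frac{4}{7}=[0;1,1,2,1]$ the points are $(4,1)$, $(1,2)$, $(0,7)$, and there are two edges. For $\frac{8}{13}=[0;1,1,1,1,1,1]$ they are $(8,1)$, $(3,2)$, $(1,5)$, $(0,13)$, and there are three.
\end{example}

\section{The Hopf-Galois action on $L$}\label{sectdihedral}

For a $p$-adic field $F$, the symbols $v_F$, $\pi_F$ and $\mathfrak{p}_F$ stand for the normalized valuation, a uniformizer and the maximal ideal of $\mathcal{O}_F$. The common residue field of $K$ and $L$ is $\kappa$.

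Let $\tau$ generate $\mathrm{Gal}(\Lt/L)$ and let $M$ be the fixed field of $\sigma$. As $M/K$ is ramified quadratic and $p$ is odd, we can indeed write $M=K(z)$ with $z^2=\pi_K$, and $\tau(z)=-z$. Another choice of $z$ would only multiply $w$ and $\pi_K$ by units of $\OK$. By \cite{GP87} and \cite[Theorem 2]{Byo96}, the only Hopf-Galois structure on $L/K$ is the algebra $H$ of $\tau$-invariants in the group algebra $M[\langle\sigma\rangle]$, where $\tau$ acts naturally on $M$ and inverts $\sigma$. It acts on $L$ by restriction of the natural action on $\Lt$. It is commutative, has dimension $p$ over $K$, acts faithfully and contains $w$. Since $\Ao$ and $\OL$ both have rank $p$ over $\OK$, the module $\OL$ is $\Ao$-free if and only if it is generated by one element.

We shall make constant use of the $\OK$-module
$$\Jr=\{h\in H\,|\,v_L(h\cdot\xi)>v_L(\xi)\hbox{ for all }\xi\in L^*\}\subseteq\Ao.$$

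\begin{pro}\label{arith} The element $w$ has the following properties.
\begin{itemize}
\item[(1)] There is $\eta\in L$ with $v_L(\eta)=\ell$ such that
$$\frac{w\cdot\xi}{\xi}\equiv v_L(\xi)\,\eta\pmod{\mathfrak{p}_L^{\ell+1}}\quad\hbox{for all }\xi\in L^*.$$
In particular $v_L(w\cdot\xi)\geq v_L(\xi)+\ell$, and equality holds if and only if $p\nmid v_L(\xi)$.
\item[(2)] $w^p=\lambda uw$, where $\lambda=-pz^{p-1}\in K$ and $u\in1+\Jr$.
\end{itemize}
\end{pro}
\begin{proof}
(1) Write $\vt=v_{\Lt}$ and $\mathfrak{P}=\mathfrak{p}_{\Lt}$. As $\sigma\in G_t\setminus G_{t+1}$, the multiplicative map $\xi\mapsto\sigma(\xi)/\xi$ sends units into $1+\mathfrak{P}^{t+1}$, and sends a uniformizer to an element $1+\delta$ with $\vt(\delta)=t\geq1$. This gives the upper sign in
\begin{equation}\label{sigma}
\sigma^{\pm1}(\xi)/\xi\equiv1\pm\vt(\xi)\,\delta\pmod{\mathfrak{P}^{t+1}},\qquad\xi\in\Lt^*,
\end{equation}
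and the lower sign follows by applying it to $\sigma^{-1}(\xi)$ and inverting. Now $\vt(z)=p$ and $\vt=2v_L$ on $L$, so $(w\cdot\xi)/\xi\equiv4z\delta\,v_L(\xi)$ modulo $\mathfrak{P}^{p+t+1}$ for $\xi\in L^*$. Hence $\eta=(w\cdot\pi_L)/\pi_L$ satisfies $2v_L(\eta)=p+t$ and has the required property.

(2) Call $d=\sigma-\sigma^{-1}$, so that $\sigma^2=1+\sigma d$. Expanding $(1+\sigma d)^p=1$ gives $d^p=-pdu_0$ with $u_0\in1+(\sigma-1)\ZZ[\sigma]$. Since $\tau(d)=-d$, we may replace $u_0$ by $\tau(u_0)$ in this identity, and therefore also by $u=\frac{1}{2}(u_0+\tau(u_0))\in H$. We have $u-1\in(\sigma-1)\ZZ_p[\sigma]$, so $u-1\in\Jr$ by \eqref{sigma}. It remains to multiply by $z^p$.
\end{proof}

The size of $t$ will enter only through the integer
$$\cc=v_L(\lambda)-(p-1)\ell=pe-\frac{p-1}{2}\,t,$$
which appears in \cite{Eld18} as the precision of a scaffold.

\begin{coro}\label{gap} We have $\cc\geq a$, with equality if and only if $t\geq\frac{2pe}{p-1}-2$. If $a=0$, then $\cc=0$.
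\end{coro}
\begin{proof}
By Proposition \ref{arith}, $v_L(w^p\cdot\pi_L)=v_L(\lambda)+1+\ell=1+p\ell+\cc$. On the other hand, apply $w$ to $\pi_L$ one factor at a time. If $a=0$, each of the $p$ steps adds exactly $\ell$ to the valuation, so $\cc=0$. If $a\neq0$, one of the numbers $1+i\ell$ with $0\leq i<p$ is a multiple of $p$, so some step adds more than $\ell$ and $\cc>0$. As $\cc\equiv\ell\equiv a\pmod p$, we get $\cc\geq a$, with equality if and only if $\cc\leq p-1$. This is the stated condition on $t$.
\end{proof}

\section{The maximally ramified case}\label{sectmax}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Suppose that $p\mid\ell$. Let $h=\pi_K^{-\ell/p}w$ and let $c\in\kappa^*$ be the class of the unit $\pi_K^{-\ell/p}\eta$. By Proposition \ref{arith} (1), $h\in\Ao$, and the matrix of $h$ on $\OL/\pi_K\OL$ in the basis $1,\pi_L,\dots,\pi_L^{p-1}$ is triangular with diagonal $0,c,\dots,(p-1)c$. By Hensel's lemma, the operator $h$ on $L$ has $p$ eigenvalues in $\OK$ that are distinct modulo $\pi_K$. The Chinese remainder theorem gives $\OK[h]\cong\OK^p$. So $\OK[h]$ is the maximal order of $H\cong K^p$, and it must equal $\Ao$. Its primitive idempotents split $\OL$ into $p$ lattices of rank one, and adding up a generator of each we obtain a generator of $\OL$ over $\Ao$.
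\end{proof}

\section{The associated order in the non-maximally ramified case}\label{sectnonmax}

In this section and the next we assume that $a\neq0$, and we put $\theta=\pi_L^a$.

\subsection{Monomials}

For $T=(x,y)\in\Lambda$ with $y\geq0$, and for $P\in\Lambda$ with $y(P)\geq1$, define
$$w_T=\pi_K^{(x-y\ell)/p}\,w^y\in H,\qquad\theta_P=w_{P-P_0}\cdot\theta\in L.$$
Then $w_T\cdot\theta_P=\theta_{P+T}$. Moreover, $w_T$ raises valuations by at least $x(T)$, so $v_L(\theta_P)\geq x(P)$. Let $\varepsilon$ be the unit $\lambda\pi_K^{-v_K(\lambda)}$.

\begin{lema}\label{monomials} Let $P\in\Lambda$.
\begin{itemize}
\item[(1)] If $1\leq y(P)\leq p$, then $v_L(\theta_P)=x(P)$.
\item[(2)] If $y(P)>p$, then $\theta_P=\varepsilon u\cdot\theta_{P+(\cc,1-p)}$. In particular, $v_L(\theta_P)\geq x(P)+a$.
\end{itemize}
\end{lema}
\begin{proof}
For $0\leq j\leq p-2$ the number $a+j\ell\equiv(j+1)a$ is prime to $p$. Hence Proposition \ref{arith} (1) gives $v_L(w^j\cdot\theta)=a+j\ell$ for $0\leq j\leq p-1$, which is (1). Proposition \ref{arith} (2) can be written as $w_{(p\ell,p)}=\varepsilon u\,w_{(p\ell+\cc,1)}$. Together with $\cc\geq a$, this gives (2).
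\end{proof}

Thus the $\theta_P$ with $P\in S$ take each non-negative valuation once, and for $r\geq0$ those with $x(P)\geq r$ span $\mathfrak{p}_L^r$ over $\OK$. Those with $x(P)<p$ are the elements $\pi_K^{-\nu_j}w^j\cdot\theta$, $0\leq j\leq p-1$. They form an $\OK$-basis of $\OL$, and the others are their multiples by positive powers of $\pi_K$.

It follows that $1,w,\dots,w^{p-1}$ is a $K$-basis of $H$. So each $h\in H$ is uniquely a sum $\sum c_Tw_T$, where $c_T\in\OK^*$ and the points $T\in\Lambda$ have distinct ordinates in $\{0,\dots,p-1\}$. We call these points the \emph{exponents} of $h$. Their abscissas are distinct too, whence
\begin{equation}\label{valh}
v_L(h\cdot\theta)=a+\min_Tx(T).
\end{equation}
In particular, $h\in\Jr$ if and only if all its exponents have $x(T)>0$.

\subsection{A basis of $\Ao$}

\begin{pro}\label{order} An element $h\in H$ lies in $\Ao$ if and only if each of its exponents $T$ satisfies
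\begin{equation}\label{adm}
x(P+T)\geq0\quad\hbox{for all }P\in S\hbox{ with }y(P+T)\leq p.
\end{equation}
\end{pro}
\begin{proof}
Both conditions imply that $x(T)\geq-a$ for all the exponents, the first by \eqref{valh} and the second by taking $P=P_0$. So we may assume this. Let $P\in S$. In the sum $h\cdot\theta_P=\sum c_T\theta_{P+T}$, the terms with $y(P+T)>p$ are integral by Lemma \ref{monomials} (2). The other terms have the distinct valuations $x(P+T)$, so the sum is integral if and only if these are all non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
It is enough to test \eqref{adm} on the points with $x(P)<p$. If $w_T=\pi_K^{-r}w^i$ and $\theta_P=\pi_K^{-\nu_j}w^j\cdot\theta$, then
$$P+T=\big(a+(i+j)\ell-p(r+\nu_j),\ i+j+1\big).$$
So \eqref{adm} says that $r+\nu_j\leq\nu_{i+j}$ for $0\leq j\leq p-1-i$, that is, $r\leq n_i$.
\end{proof}

\section{The $\Ao$-freeness of $\OL$}\label{sectfree}

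\subsection{Reduction to the polygon}

Since $H$ is commutative and $\pi_K\in\Jr$, the quotient
$$W=\OL/\Jr\OL$$
is an $\Ao$-module and a $\kappa$-vector space. A subset of $\OL$ generates $\OL$ over $\Ao$ if and only if its image generates $W$. Indeed, if a submodule $U$ satisfies $U+\Jr\OL=\OL$, then iteration gives $\OL=U+\Jr^p\OL\subseteq U+\pi_K\OL$, and $U=\OL$ by Nakayama's lemma.

For $0\leq k,s\leq m$, let $\omega_k\in W$ be the class of $\theta_{P_k}$, and let $\psi_s=w_{P_m-P_s}$. Note that $\psi_m=1$.

\begin{lema}\label{quotient} The following statements hold.
\begin{itemize}
\item[(1)] $\omega_0,\dots,\omega_m$ is a $\kappa$-basis of $W$, and $\theta_P$ vanishes in $W$ if $P\in S$ is not minimal.
\item[(2)] $\Ao=\Jr+\OK\psi_0+\dots+\OK\psi_m$.
\end{itemize}
\end{lema}
\begin{proof}
(1) Let $N$ be the $\OK$-span of the $\theta_P$ with $P\in S$ not minimal. As the minimal points have abscissa at most $a$, we have $N\supseteq\mathfrak{p}_L^{a+1}\supseteq\pi_K\OL$, and the $\theta_{P_k}$ give a $\kappa$-basis of $\OL/N$. So we must prove that $N=\Jr\OL$. A non-minimal point is of the form $P_k+T$ with $x(T)>0$ and $y(T)\geq0$, and $\theta_{P_k+T}=w_T\cdot\theta_{P_k}\in\Jr\OL$. Conversely, $\Jr\OL$ is spanned by elements $\theta_{P+T}$ with $P\in S$, $x(T)>0$ and $y(T)\geq0$. If $y(P+T)\leq p$, then $P+T$ is a non-minimal point of $S$. Otherwise $\theta_{P+T}\in\mathfrak{p}_L^{a+1}\subseteq N$ by Lemma \ref{monomials} (2).

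(2) The points $T\in\Lambda$ with $x(T)\leq0$ and $0\leq y(T)\leq p-1$ are the points $P_m-Q$ with $Q\in S$. For such a $T$, condition \eqref{adm} says that no $P\in S$ has $y(P)\leq y(Q)$ and $x(P)<x(Q)$. This means that $Q$ is minimal, so the claim follows from Proposition \ref{order}.
\end{proof}

The module $W$ is therefore determined by the elements $\psi_s\cdot\omega_k$, and these are given by convexity.

\begin{pro}\label{action} Let $0\leq s<m$ and $0\leq k\leq m$.
\begin{itemize}
\item[(1)] For $k\leq s$, we have $\psi_s\cdot\omega_k=\begin{cases}\omega_{m+k-s}&\hbox{if }k=s\hbox{ or }k\geq\beta,\\0&\hbox{otherwise.}\end{cases}$
\item[(2)] For $k>s$, we have $\psi_s\cdot\omega_k=\begin{cases}\varepsilon\,\omega_{k-s}&\hbox{if }\cc=a,\hbox{ and either }s=0\hbox{ or }k\leq\alpha,\\0&\hbox{otherwise.}\end{cases}$
\end{itemize}
\end{pro}
\begin{proof}
The element $\psi_s\cdot\omega_k$ is the class of $\theta_Q$, where $Q=P_k+P_m-P_s$.

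If $k\leq s$, then $y(Q)\leq p$. By Lemma \ref{polygon} (2), $Q\geq P_{m+k-s}$, with equality if and only if $k=s$ or $P_k$ is on the last edge. When equality fails, $Q$ is a non-minimal point of $S$ and $\theta_Q$ vanishes in $W$.

If $k>s$, then $y(Q)>p$, and Lemma \ref{monomials} (2) gives $\theta_Q=\varepsilon u\cdot\theta_R$ with
$$R=P_0+P_k-P_s+(\cc-a,0).$$
Here $y(R)\leq p$. By Lemma \ref{polygon} (2), $R\geq P_{k-s}$, with equality if and only if $\cc=a$ and either $s=0$ or $P_k$ is on the first edge. Since $u$ acts as the identity on $W$, we conclude as before.
\end{proof}

\subsection{Sufficiency}

\begin{pro}\label{upper} The module $\OL$ is generated over $\Ao$ by $\theta_{P_0},\dots,\theta_{P_\beta}$. If $\cc=a$ and $g\geq2$, it is also generated by $1+\theta_{P_\alpha}$ together with the $\theta_{P_k}$ for $\alpha<k\leq\beta$.
\end{pro}
\begin{proof}
By Proposition \ref{action} (1), the elements $\psi_s\cdot\omega_\beta$ with $\beta\leq s<m$ are $\omega_m,\dots,\omega_{\beta+1}$. This proves the first claim.

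Suppose that $\cc=a$ and $g\geq2$, so that $1\leq\alpha\leq\beta$, and let $U\subseteq W$ be the submodule generated by the second family. By Proposition \ref{action} (2), $\psi_0$ acts as $\varepsilon$ on the hyperplane $W'$ spanned by $\omega_1,\dots,\omega_m$. The class $\overline{1}$ of $1\in\OL$ is non-zero because $\Jr\OL\subseteq\mathfrak{p}_L$, and $\psi_0$ kills it because $w\cdot1=0$. Hence $W=\kappa\overline{1}\oplus W'$. Applying $\psi_0$ to $\overline{1}+\omega_\alpha$, we see that $U$ contains $\omega_\alpha$, and then also $\overline{1}$. So it contains $\omega_\alpha,\dots,\omega_\beta$, and $\omega_{\beta+1},\dots,\omega_m$ by the first paragraph. It also contains $\psi_s\cdot\omega_\alpha=\varepsilon\omega_{\alpha-s}$ for $0<s<\alpha$. Thus $U=W$.
\end{proof}

\subsection{Necessity}

\begin{pro}\label{lower} Let $I=\{0,\dots,\beta\}$ if $\cc>a$, and let $I=\{\alpha,\dots,\beta\}$ if $\cc=a$ and $g\geq2$. In both cases, $\OL$ needs at least $|I|$ generators over $\Ao$.
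\end{pro}
\begin{proof}
Let $\varphi\colon W\longrightarrow\kappa^I$ be the projection onto the coordinates with index in $I$. Every non-zero value in Proposition \ref{action} (1) has index greater than $\beta$. Non-zero values in Proposition \ref{action} (2) occur only if $\cc=a$, and for $s>0$ they have index less than $\alpha$. Hence $\varphi\circ\psi_s=0$ for all $s<m$, except that $\varphi\circ\psi_0=\varepsilon\varphi$ if $\cc=a$. By Lemma \ref{quotient} (2), $\varphi\circ h$ is then a scalar multiple of $\varphi$ for every $h\in\Ao$. So $\varphi$ maps any set of generators of $W$ to a spanning set of $\kappa^I$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{count} and of Theorem \ref{main} (3), (4)}

Let $a\neq0$ and let $\mu$ be the minimal number of generators. By Corollary \ref{gap}, the two cases of Theorem \ref{count} are $\cc>a$ and $\cc=a$. Propositions \ref{upper} and \ref{lower} give $\mu=1+\beta$ in the first case. In the second they give $\mu=1+\beta-\alpha$ if $g\geq2$, and $\mu=1$ if $g=1$, since then $\beta=0$. By \eqref{alphabeta}, this is Theorem \ref{count}.

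Consequently, $\OL$ is free if and only if $n\leq2$ in the first case, and if and only if $n\leq4$ in the second. By the Euclidean algorithm, $n\leq2$ is equivalent to $p\equiv1\pmod a$. This proves (3) and (4) for $a\neq0$. If $a=0$, then $t=\frac{2pe}{p-1}$ by Corollary \ref{gap} and $n=0$, so (3) is vacuous and (4) follows from (1). \qed

\section{Consequences}\label{sectconseq}

Proposition \ref{upper} provides a generator whenever $a\neq0$ and there is one. Note that $P_\alpha=V_2$.

\begin{coro} Suppose that $a\neq0$ and that $\OL$ is $\Ao$-free. If $n\leq2$, then $\pi_L^a$ is a generator. Otherwise $1+\pi_K^{-\nu_k}w^k\cdot\pi_L^a$ is a generator, where $k=q_2-1=a_1a_2$.
\end{coro}

The second summand already occurs in the generator of \cite[Section 7.3]{Gil22}, where it is added to $\pi_L^a$ times a unit chosen so that a determinant does not vanish.

The dihedral hypothesis was needed only to construct $w$. Let now $L/K$ be any ramified extension of $p$-adic fields of odd prime degree $p$. The Galois group of its normal closure is $\langle\sigma\rangle\rtimes\Delta$, where $\sigma$ has order $p$ and $\Delta=\mathrm{Gal}(\Lt/L)$ acts on $\langle\sigma\rangle$ through a faithful character $\chi\colon\Delta\longrightarrow\ZZ_p^*$. The Hopf-Galois structure is $H=M[\langle\sigma\rangle]^\Delta$, with $M$ the fixed field of $\sigma$. Define $t$ as before and let $r$ be the ramification index of $\Lt/L$. By Hilbert's Theorem 90 there is $z\in M^*$ with $\rho(z)=\chi(\rho)^{-1}z$ for all $\rho\in\Delta$. Put
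$$d=\sum_{\rho\in\Delta}\chi(\rho)^{-1}(\sigma^{\chi(\rho)}-1),\qquad w=zd,\qquad\ell=\frac{\vt(z)+t}{r}.$$
Since $\rho(d)=\chi(\rho)d$, we have $w\in H$. This is a variant of the generator $\Psi$ of \cite{Eld18,Gil24}.

\begin{pro} With these $w$ and $\ell$, Theorems \ref{main} and \ref{count} hold for $L/K$, the bound $\frac{2pe}{p-1}-2$ being replaced by $\frac{rpe}{p-1}-r$.
\end{pro}
\begin{proof}
Let $\mathfrak{m}=(p,\sigma-1)\subset\ZZ_p[\sigma]$. Its elements strictly increase $\vt$, and $d=(\sigma-1)d_0$ with $d_0\equiv|\Delta|$ modulo $\mathfrak{m}$. By \eqref{sigma}, $(w\cdot\xi)/\xi\equiv r|\Delta|z\delta\,v_L(\xi)$ modulo $z\mathfrak{P}^{t+1}$ for $\xi\in L^*$. As $p\nmid r|\Delta|$, Proposition \ref{arith} (1) follows as before. Next, $(\sigma-1)^p\in-p(\sigma-1)(1+\mathfrak{m})$ and $d_0^{p-1}\in1+\mathfrak{m}$, so $d^p=-pdu_0$ with $u_0\in1+\mathfrak{m}$. Since $\chi^p=\chi$, we may replace $u_0$ by its average over $\Delta$, which gives Proposition \ref{arith} (2). Now $\cc=v_L(\lambda)-(p-1)\ell=pe-(p-1)\frac{t}{r}$, so $\cc\leq p-1$ means that $t\geq\frac{rpe}{p-1}-r$. The rest of the proof used nothing about $w$ except Proposition \ref{arith} and $w\cdot1=0$.
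\end{proof}

For $\Delta=1$ and $z=1$ we have $w=\sigma-1$, and we recover the theorem of Bertrandias, Bertrandias and Ferton. In general $p\mid\vt(z)$, so $a$ is the residue of $\frac{t}{r}$ modulo $p$. We thus also recover the freeness criteria of \cite[Section 4]{Gil22} and \cite[Theorem 1.2]{Gil24}.

\end{document}
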